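\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\gD}{\mathfrak D}
\newcommand{\gE}{\mathfrak E}
\newcommand{\kA}{\mathcal A}
\newcommand{\kF}{\mathcal F}
\newcommand{\kL}{\mathcal L}
\newcommand{\kO}{\mathcal O}
\newcommand{\kQ}{\mathcal Q}
\newcommand{\kT}{\mathcal T}
\newcommand{\oW}{\overline W}
\newcommand{\Lk}{(\!(k^{-1})\!)}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Mat}{Mat}

\title[Spectral sheaves in arbitrary rank]{Spectral sheaves and commuting differential
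operators of arbitrary rank on Weierstrass cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the problem of Previato and Wilson in every rank, expressing the spectral sheaf of
an algebra of commuting differential operators through its coefficients. On any Weierstrass
cubic the answer is a pair of commuting matrices, and the operators are recovered from a
polynomial differential equation for this pair. We integrate this equation in closed form in
ranks four and five on every cubic, and in all ranks on the cuspidal cubic. We also prove that
general formulae having the spectral divisor as a free parameter exist only up to rank five.
\end{abstract}

\maketitle

This article is about commutative subalgebras of arbitrary rank in the algebra
$\gD=\CC\llbracket z\rrbracket[\partial]$ of ordinary differential operators.

Such a subalgebra determines a projective curve $X$, a smooth point $p\in X$ and a torsion
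free sheaf $\kF$ on $X$, called its \emph{spectral sheaf}. If $X$ has arithmetic genus one
and $\kF$ has rank $r$, the algebra is generated by two operators $L$ and $M$ of orders $2r$
and $3r$ such that
\begin{equation}\label{E:pair}
[L,M]=0,\qquad M^2=h(L),\qquad h(x)=x^3+\alpha x+\beta .
\end{equation}
Classical examples are Wallenberg's operator $L=\partial^2-2\wp$ of rank one and Dixmier's
operator $L=(\partial^2+z^3+\kappa)^2+2z$ of rank two.

\smallskip\noindent
\textbf{Problem}. Express the spectral sheaf $\kF$ through the coefficients of $L$.
Conversely, find all solutions of \eqref{E:pair} with a prescribed spectral sheaf.

\smallskip
For $r=2$, the solutions of \eqref{E:pair} were written down by Krichever and Novikov
\cite{KN} and by Gr\"unbaum \cite{Gr}. Their spectral sheaves were determined by Previato and
Wilson \cite{PW} for smooth $X$, and by Burban and Zheglov \cite{BZ} for singular $X$. The
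method of \cite{BZ} is to recover $\kF$ from its Fourier--Mukai transform $\kT$, a torsion
sheaf of length $r$. The support of $\kT$ is computed there in any rank, while its module
structure is found by deformation arguments, for $r=2$ and for one example of rank three.
Guo and Zheglov \cite{GZ} parametrized spectral sheaves of any rank by equivalence classes of
normal forms, and matched this with the Fourier--Mukai description for $r=2$. Mokhov \cite{Mo}
solved \eqref{E:pair} for $r=3$ and smooth $X$. We know of no general formula for $r\ge4$;
see the survey \cite{Mi}.

Our main result, Theorem \ref{T:main}, solves the Problem for every rank and every cubic,
with no genericity assumption. Let $\Psi=(1,\partial,\dots,\partial^{r-1})^t$, and define
$r\times r$ matrices $U(z)$, $V(z)$ by the expansion of pseudo--differential operators
\begin{equation}\label{E:UV}
(\Psi L^{1/2})_+=\Psi L^{1/2}+U\,\Psi L^{-1/2}+V\,\Psi L^{-1}
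+(\text{terms of order}<-2r).
\end{equation}
Then \emph{$\kT$ is the space $\CC^r$ of row vectors, on which the coordinates $x,y$ of the
cubic act by $U(0),V(0)$}. The operator $L^{1/2}_+$ and the pair $U(0),V(0)$ can be prescribed
independently, and they determine $L$ and $M$ through an explicit recursion. This covers, for
instance, the representation wild family of spectral sheaves on the cuspidal cubic.

The article is organized as follows. In Section \ref{S:general} we give a formula for the
spectral sheaf in arbitrary rank and genus (Theorem \ref{T:general}). Section \ref{S:genusone}
contains the main theorem and its consequences: the decomposition, local type and determinant
of $\kF$, the exact order of the jet of $L$ on which $\kF$ depends, and a description of the
sheaves of self--adjoint operators. In Section \ref{S:closed} we look for analogues of the
formulae of Krichever--Novikov and Gr\"unbaum, in which the support of $\kT$ moves freely in a
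linear system. We find them for $r=4,5$ and prove that they do not exist for $r\ge6$
(Theorems \ref{T:fourfive} and \ref{T:six}). On the cuspidal cubic, other parameters give a
rational formula in every rank (Theorem \ref{T:cusp}).

\smallskip\noindent
\textit{List of notations}.

\noindent
1.~We put $R=\CC\llbracket z\rrbracket$ and $\gE=R(\!(\partial^{-1})\!)$. For $Q\in\gE$ we
denote by $Q_+$ its differential part and by $Q^*$ its formal adjoint. We call $Q$
\emph{regular} if its leading coefficient is a unit of $R$. A prime means $d/dz$.

\noindent
2.~Vectors are rows, indexed by $0,\dots,r-1$, with standard basis $e_0,\dots,e_{r-1}$.

\noindent
3.~$X$ is an integral projective curve of arithmetic genus $g$ with a smooth point $p$. We put
$X_0=X\setminus\{p\}$ and $A=\Gamma(X_0,\kO)$. We fix a formal parameter $k^{-1}$ at $p$, so
that $A\subset\CC\Lk$.

\section{The spectral sheaf in arbitrary rank and genus}\label{S:general}

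\subsection{Spectral data}
A \emph{realization of rank $r$} is an algebra homomorphism $\rho\colon A\to\gD$ sending each
non--zero function with a pole of order $n\ge0$ at $p$ to a regular operator of order $rn$.
Up to automorphisms of $\gD$, the images of realizations are the elliptic commutative
subalgebras of rank $r$ with spectral curve $(X,p)$, see \cite[Section 1]{BZ}. We use the
following characterization \cite[Theorem 1.17]{BZ}, which is invariant under automorphisms of
$\gD$. The spectral sheaf is the unique torsion free sheaf $\kF$ admitting an isomorphism of
$A$--modules $\Gamma(X_0,\kF)\cong\gD/z\gD$ which maps $\Gamma(X,\kF)$ onto
$\langle1,\partial,\dots,\partial^{r-1}\rangle$. Here $A$ acts by right multiplication. We put
\[
\kT=\mathsf{Cok}\bigl(\Gamma(X,\kF)\otimes\kO\longrightarrow\kF\bigr).
\]

Regular operators are invertible in $\gE$. Hence $\rho$ extends to $\CC(X)$, and by continuity
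to $\CC\Lk$. Putting $\Lambda=\rho(k)$, we identify realizations with regular operators
$\Lambda\in\gE$ of order $r$ such that $f(\Lambda)\in\gD$ for all $f\in A$.

Let $\Lambda\in\gE$ be any regular operator of order $r$. Since $\partial^i\Lambda^n$ is
regular of order $i+rn$, the map
\[
\iota\colon R\Lk^r\longrightarrow\gE,\qquad \sum v_nk^n\longmapsto\sum v_n\Psi\Lambda^n
\]
is bijective, and it identifies the vectors $O(k^{-1})$ with the operators of negative order.
Put $W=\iota^{-1}(\gD)$. We shall often use that
\begin{equation}\label{E:zero}
\text{an element of $W$ which is $O(k^{-1})$ vanishes.}
\end{equation}
An $R$--basis of $W$ is given by the rows of the matrices
\[
Z_n=\iota^{-1}\bigl((\Psi\Lambda^n)_+\bigr)=k^nI+O(k^{-1}),\quad n\ge0;\qquad Z_0=I.
\]
The projection onto $W$ is $\pr(\sum v_nk^n)=\sum_{n\ge0}v_nZ_n$. Let $\oW\subset\CC\Lk^r$ be
the value of $W$ at $z=0$, so that $\oW\cong\gD/z\gD$.

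To a regular differential operator $P=\sum_{j=0}^rp_j\partial^j$ we attach $w=1/p_r$ and
\begin{equation}\label{E:CE}
C=\begin{pmatrix}0&1&&\\ &\ddots&\ddots&\\ &&0&1\\ -wp_0&\cdots&\cdots&-wp_{r-1}\end{pmatrix},
\qquad
E=\begin{pmatrix}0&0&\cdots&0\\ \vdots&\vdots&&\vdots\\ 0&0&\cdots&0\\ w&0&\cdots&0\end{pmatrix}.
\end{equation}
For $P=\Lambda_+$ we have $\partial\Psi=C\Psi+E(\Psi\Lambda)_+$. Thus left multiplication by
$\partial$ corresponds under $\iota$ to the map $Dv=v'+v(C+EZ_1)$. The inclusion $DW\subset W$
is equivalent to the system
\begin{equation}\label{E:central}
Z_n'=(\pr-1)\bigl(Z_n(C+EZ_1)\bigr),\qquad n\ge1 .
\end{equation}

The next lemma is a variant of Sato's description of the big cell of his Grassmannian, on which
Mulase's form \cite{Mu} of Krichever's classification \cite{Kr} is based. The system
\eqref{E:central} is a matrix analogue of the central system of \cite{FMP}.

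\begin{lemma}\label{L:Sato}
The map $\Lambda\mapsto(\Lambda_+,\oW)$ is a bijection from the regular operators of order $r$
in $\gE$ onto the pairs $(P,\oW)$, where $P\in\gD$ is regular of order $r$ and
$\oW\supset\CC^r$ is a complement to $k^{-1}\CC\llbracket k^{-1}\rrbracket^r$ in $\CC\Lk^r$.
For $f\in\CC\Lk$, we have $f(\Lambda)\in\gD$ if and only if $f\oW\subset\oW$.
\end{lemma}

\begin{proof}
To give $\oW$ is to give the matrices $Z_n(0)$. Each coefficient on the right of
\eqref{E:central} is a polynomial over $R$ in finitely many coefficients of the $Z_m$. So
$(P,\oW)$ determines a unique formal solution, and with it $D$ and a $D$--stable module $W$.

Give $e_ik^n$ the weight $i+rn$. Then $D$ raises the top weight by one and multiplies the
leading coefficient by a unit. Hence $D$ is invertible, $R\Lk^r$ is a left $\gE$--module, and
$\jmath\colon Q\mapsto Q(D)e_0$ is a filtered isomorphism $\gE\to R\Lk^r$. It maps $\gD$ into
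$W$, hence onto $W$. Multiplication by $k$ is $\gE$--linear, so it corresponds to right
multiplication by $\Lambda=\jmath^{-1}(ke_0)$, which is regular of order $r$. Since
$\jmath(\partial^i)=e_i$ for $0\le i<r$, the map $\jmath$ is inverse to the map $\iota$ of this
$\Lambda$. Thus $\Lambda$ gives back $W$ and $D$, and therefore $P$. Any operator with these
data equals $\jmath^{-1}(ke_0)$, so $\Lambda$ is unique.

Suppose that $f\oW\subset\oW$ and let $Q=f(\Lambda)$. Then $\partial^mQ\in\gD+z\gE$ for all
$m\ge0$. The space $\gD+z\gE$ is stable under right multiplication by $\partial$, so it contains
all $(\mathrm{ad}\,\partial)^mQ$. Hence all derivatives of the coefficients of $Q-Q_+$ vanish
at $0$, and $Q\in\gD$. The converse is clear.
\end{proof}

\subsection{A formula for the spectral sheaf}
Let $N$ be the set of the $g$ gaps of $X$ at $p$. Every $u\in\CC\Lk$ can be written uniquely as
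\[
u=[u]_A+\sum_{m\in N}\epsilon_m(u)k^m+O(k^{-1}),\qquad [u]_A\in A,\quad\epsilon_m(u)\in\CC .
\]
Given a realization and $f\in A$, consider the block matrices
\[
U_f=\bigl(\epsilon_m(fZ_n(0))\bigr)_{n,m\in N}\in\Mat_{rg}(\CC),\qquad
\Gamma_f=\bigl([fZ_n(0)]_A\bigr)_{n\in N}\in\Mat_{rg\times r}(A).
\]
They involve only finitely many Taylor coefficients of $\Lambda$.

\begin{theorem}\label{T:general}
The sheaf $\kT$ is the space $\CC^{rg}$, on which $f\in A$ acts by $v\mapsto vU_f$. For any
non--constant $f\in A$, the spectral sheaf $\kF$ is the subsheaf of $\CC(X)^r$ with stalk
$\kO_p^r$ at $p$ which is generated on $X_0$ by $\CC^r$ and the rows of
$(f-U_f)^{-1}\Gamma_f$.
\end{theorem}

\begin{proof}
Let $\mathbf Z$ be the column of the blocks $Z_n(0)$, $n\in N$. By \eqref{E:zero}, which also
holds for $\oW$, we have $\oW=A^r\oplus\CC^{rg}\mathbf Z$ and
$f\mathbf Z=\Gamma_f+U_f\mathbf Z$. So $\mathbf Z=(f-U_f)^{-1}\Gamma_f$, and the sheaf in the
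statement has $\oW\cong\gD/z\gD$ as its module of sections over $X_0$. Its global sections are
$\oW\cap\CC\llbracket k^{-1}\rrbracket^r=\CC^r$. Hence it is the spectral sheaf, and
$\kT=\oW/A^r$.
\end{proof}

\section{Commutative subalgebras of genus one and arbitrary rank}\label{S:genusone}

From now on $X$ is the cubic $y^2=h(x)$, which may be smooth, nodal or cuspidal, and $p$ is its
point at infinity. We choose $k$ such that
\[
x=k^2,\qquad y=k^3+\tfrac{\alpha}{2}k^{-1}+O(k^{-3}).
\]
A realization of rank $r$ is a solution $(L,M)$ of \eqref{E:pair} with $L$ regular of order
$2r$. We call it a \emph{pair of rank $r$}. Here $\Lambda=L^{1/2}$, the root being fixed by
$M=(\Lambda^3)_+$.

We need the following facts, see \cite[Corollary 1.20, Theorems 2.3 and 2.6]{BZ} and
\cite{FMW,BK}. Spectral sheaves are semi--stable of slope one. The functor $\kF\mapsto\kT$ is
an equivalence from the category of such sheaves to the category of torsion sheaves. Its
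quasi--inverse $\GG$ satisfies $\GG(\kO_q/\mathfrak m_q^n)\cong\kO([q])\otimes\kA_n$ for a
smooth point $q$, where $\kA_n$ is the Atiyah bundle of rank $n$.

\subsection{The main theorem}
Consider the affine algebraic set
\[
\kQ=\bigl\{(U_0,V_0)\in\Mat_r(\CC)^2\ \big|\ [U_0,V_0]=0,\ V_0^2=h(U_0)\bigr\}.
\]
We write $(\CC^r,U_0,V_0)$ for the $A$--module on which $x$ and $y$ act by $v\mapsto vU_0$ and
$v\mapsto vV_0$.

\begin{theorem}\label{T:main}
Let $(L,M)$ be a pair of rank $r\ge1$ and $P=L^{1/2}_+$. Define $U,V\in\Mat_r(R)$ by
\eqref{E:UV}, and $w,C,E$ as in \eqref{E:CE}.
\begin{enumerate}
\item We have $[U,V]=0$ and $V^2=h(U)$. The spectral sheaf is
\[
\kF\cong\GG\bigl(\CC^r,U(0),V(0)\bigr).
\]
\item The matrices $U$ and $V$ satisfy
\begin{equation}\label{E:ODE}
\left\{\begin{aligned}
U'&=[C,U]-(VE+EV),\\
V'&=[C,V]-(U^2E+UEU+EU^2+\alpha E).
\end{aligned}\right.
\end{equation}
\item Put $\Phi_0=P$ and $\Phi_{i+1}=\partial\Phi_i-wU_{i,r-1}$ for $0\le i<r$. Then
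\begin{equation}\label{E:LM}
L=\sum_{j=0}^{r}p_j\Phi_j-\sum_{j=0}^{r-1}U_{0j}\partial^j,\qquad
M=PL-\sum_{j=0}^{r-1}\bigl(U_{0j}\Phi_j+V_{0j}\partial^j\bigr).
\end{equation}
\item The map $(L,M)\mapsto\bigl(P,U(0),V(0)\bigr)$ is a bijection
\[
\{\text{pairs of rank }r\}\longrightarrow
\{\text{regular }P\in\gD\text{ of order }r\}\times\kQ .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\step{1} (Algebraic relations). By \eqref{E:UV}, $Z:=Z_1=k+Uk^{-1}+Vk^{-2}+\cdots$. We claim
that
\begin{equation}\label{E:Z}
(x-U)Z=y+V,\qquad (y-V)Z=H(x):=x^2+xU+U^2+\alpha .
\end{equation}
The rows of $(x-U)Z-y-V$ lie in $W$ and are $O(k^{-1})$, so they vanish by \eqref{E:zero}. In
particular, the coefficient of $k^{-3}$ in $Z$ is $U^2+\alpha/2$. It follows that
$(y-V)Z-H(x)=O(k^{-1})$, and this matrix vanishes for the same reason.

Multiply the first identity on the left by $y-V$, the second by $x-U$, and subtract. We get
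$[V,U]Z=h(U)-V^2$. The coefficient of $k$ gives $[U,V]=0$, and then $V^2=h(U)$. The only gap is
$1$, so Theorem \ref{T:general} and \eqref{E:Z} give $\kT=(\CC^r,U(0),V(0))$. This proves (1).

\step{2} (Differential equations). Put $Y=Z'+Z(C+EZ)-CZ-xE-UE-EU$. Its rows lie in $W$. From
\eqref{E:Z} we obtain
\begin{align*}
(x-U)Z'&=U'Z+V',\\
(x-U)(ZC-CZ)&=[U,C]Z+[V,C],\\
(x-U)ZEZ&=(VE+EV)Z+EH(x).
\end{align*}
Moreover, $EH(x)-(x-U)(xE+UE+EU)=U^2E+UEU+EU^2+\alpha E$. Therefore
\[
(x-U)Y=\Delta_1Z+\Delta_2,
\]
where $\Delta_1,\Delta_2\in\Mat_r(R)$ are the differences of the two sides in \eqref{E:ODE}.
The right hand side is $O(k)$, so $Y=O(k^{-1})$ and thus $Y=0$. Hence $\Delta_1=\Delta_2=0$,
which is (2).

\step{3} (The operators). Let $\Phi=(\Psi\Lambda)_+$. Applying $\iota$ to $Y=0$, we get
\[
\partial\Phi=C\Phi+E\Psi L+(UE+EU)\Psi .
\]
The first $r-1$ rows say that the entries of $\Phi$ are $\Phi_0,\dots,\Phi_{r-1}$. The last row
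is the formula for $L$. The formula for $M$ is the top row of $y=(x-U)Z-V$.

\step{4} (Bijectivity). By Lemma \ref{L:Sato}, it suffices to identify the $A$--stable spaces
$\oW$ with the points of $\kQ$. Such a space equals $A^r\oplus\CC^rZ(0)$, so by \eqref{E:Z} it
is determined by $U(0),V(0)$. Conversely, for $(U_0,V_0)\in\kQ$ the matrix
\[
Z=(x-U_0)^{-1}(y+V_0)=k+U_0k^{-1}+V_0k^{-2}+\cdots
\]
satisfies both identities \eqref{E:Z}. Hence $A^r\oplus\CC^rZ$ is an $A$--stable complement of
the required kind.
\end{proof}

\begin{remark}
If $X$ is smooth and the joint eigenvalues of $(U,V)$ are distinct, then the eigenvalues and
eigenlines are the Tyurin parameters of \cite{Kr,KN}, and \eqref{E:ODE} describes their
deformation. The matrix form remains valid when the points collide or meet the singular point.
Such an extension to singular curves was left open in \cite[Remark 3.4]{BZ}.
\end{remark}

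\subsection{Invariants of the spectral sheaf}

\begin{corollary}\label{C:dictionary}
In the setting of Theorem \ref{T:main}, put $U_0=U(0)$ and $V_0=V(0)$.
\begin{enumerate}
\item Let $q=(x_0,y_0)$ be a smooth point. The multiplicity of $\kO([q])\otimes\kA_n$ as a
direct summand of $\kF$ is the number of Jordan blocks of size $n$ of $U_0$ (if $y_0\ne0$) or
of $V_0$ (if $y_0=0$) on the joint generalized eigenspace of $q$.
\item Let $s=(x_0,0)$ be a singular point and $\widetilde\kO_s$ the normalization of $\kO_s$.
Then $\kF_s\cong\kO_s^{\,m}\oplus\widetilde\kO_s^{\,r-m}$, where
\[
m=\rk\begin{pmatrix}-V_0&x_0-U_0\\ x_0^2+x_0U_0+U_0^2+\alpha&V_0\end{pmatrix}.
\]
\item If $\kF$ is locally free, then $(\det\kF)^{-1}$ is the ideal sheaf of the finite
subscheme of $X_0$ defined by the maximal minors of $\binom{x-U_0}{y-V_0}$.
\item Let $L=\partial^{2r}+\sum_j\ell_j\partial^j$ and $M$ be monic, and give
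$\ell_j^{(n)}(0)$ the weight $2r-j+n$. Then $\kF$ is determined by these numbers up to weight
$4r-1$. For $r\ge2$ this bound is optimal on every cubic.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The function $x-x_0$, respectively $y$, is a local parameter at $q$.

(2) Every torsion free module over a node or a cusp has the stated form for some $m$
\cite{Ba}, and its fibre has dimension $2r-m$. The module $\oW$ is free over $\CC[x]$ on the
rows of $I$ and $Z(0)$. By \eqref{E:Z}, the displayed matrix is the action of $y$ on
$\oW/(x-x_0)\oW$, and its cokernel is the fibre.

(3) Compute the Fitting ideal of $\kT$ from the presentation $\kO^r\to\kF$ and from the
presentation matrix $\binom{x-U_0}{y-V_0}$.

(4) By \eqref{E:UV}, $U_{ij}$ and $V_{ij}$ are differential polynomials in the coefficients of
$L$, of weights $2r+i-j$ and $3r+i-j\le4r-1$. For optimality, take $P=\partial^r$, $U_0=x_0I$
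with $h(x_0)=0$, and $V_0=tE$. By \eqref{E:ODE} and \eqref{E:LM}, each $\ell_j^{(n)}(0)$ is a
homogeneous polynomial in $x_0,t,\alpha$, whose weights are $2r$, $4r-1$, $4r$. Those of weight
at most $4r-2$ do not involve $t$. But $t=0$ and $t=1$ give non--isomorphic modules.
\end{proof}

\begin{example}
Let $r=2$ and $L=(\partial^2+\frac12c_2)^2+c_1\partial+\partial c_1+c_0$, with $M$ monic.
Then $P=\partial^2+\frac12c_2$, and \eqref{E:LM}, \eqref{E:ODE} give
\[
U=\frac12\begin{pmatrix}c_1'-c_0&-2c_1\\ c_1''+c_1c_2&-c_1'-c_0\end{pmatrix},\qquad
V=-\frac14\begin{pmatrix}\mu+\nu&-2c_0'\\ c_0'''+c_0'c_2+6c_1c_1'&\mu-\nu\end{pmatrix},
\]
where $\mu=c_1'''+2c_1'c_2+c_1c_2'$ and $\nu=c_0''+2c_1^2$. This one formula covers all the
cases of \cite[Theorem 1.2]{PW} and \cite[Section 3]{BZ}. For instance, in Gr\"unbaum's
non--self--adjoint family with $f(0)=0\ne f'(0)$, the module $\kT$ is the quotient of $A$ by
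\[
\Bigl((x+\tfrac12K_{12})^2+\tfrac14K_{14},\ \ 2y+K_{11}(x+\tfrac12K_{12})-\tfrac12K_{10}\Bigr).
\]
This agrees with \cite[Proposition 3.10]{BZ}, where the coordinate $y$ is our $2y$. For
$K_{10}=K_{14}=0$ it is the ideal of \cite[Theorem 3.16(3)]{BZ}, except that $K_{11}$ is
printed there with the opposite sign.
\end{example}

\begin{example}
Let $r=3$, let $X$ be cuspidal, and let $\kT$ be indecomposable and supported at the cusp. We
use the list of \cite[Theorem 2.15 and Corollary 2.16]{BZ}. If $U_0^2\ne0$, then
$V_0=-\vartheta U_0^2$ for some $\vartheta\in\CC$, and $\kF$ is the bundle
$\mathcal E_{q(\vartheta)}$. Otherwise $\kF$ is $\mathcal V$ or $\mathcal V^\dagger$,
according as the rows of $U_0$ and $V_0$ span a plane or a line. For
$L=(\partial^3+z^2)^2+2\partial$ we have $U=-C$ and $V=-zI$, so $\vartheta=0$.
\end{example}

\subsection{Tyurin modules and self--adjoint operators}
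We shall need Theorem \ref{T:main} in a form which does not refer to a basis.

\begin{definition}
A \emph{Tyurin module} of rank $r$ is a tuple $(T,\nabla,b,\lambda)$. Here $T$ is an
$A\otimes R$--module which is free of rank $r$ over $R$, $\nabla$ is a connection on the
$R$--module $T$, $b\in T$ and $\lambda\in T^\vee=\mathrm{Hom}_R(T,R)$. We require that
\begin{equation}\label{E:comm}
\begin{aligned}
{}[\nabla,x]v&=-\lambda(v)yb-\lambda(yv)b,\\
[\nabla,y]v&=-\lambda(v)x^2b-\lambda(xv)xb-\lambda(x^2v+\alpha v)b
\end{aligned}
\end{equation}
for all $v\in T$, and that
\begin{equation}\label{E:oper}
\lambda(\nabla^jb)=0\quad(0\le j\le r-2),\qquad w:=\lambda(\nabla^{r-1}b)\in R^\times .
\end{equation}
\end{definition}

\begin{lemma}\label{L:Tyurin}
Pairs of rank $r$ are in bijection with isomorphism classes of Tyurin modules of rank $r$. The
spectral sheaf of the pair is $\GG(T/zT)$.
\end{lemma}

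\begin{proof}
A pair gives $T=R^r$ with the action of $U,V$, and $\nabla v=v'+vC$, $b=e_0$,
$\lambda(v)=wv_{r-1}$. Then \eqref{E:comm} is \eqref{E:ODE}. Conversely, let $\nabla^\vee$ be
the dual connection. By \eqref{E:oper} and the Leibniz rule,
\begin{equation}\label{E:Hankel}
\bigl((\nabla^\vee)^i\lambda\bigr)(\nabla^jb)=
\begin{cases}0,&i+j\le r-2,\\ (-1)^iw,&i+j=r-1.\end{cases}
\end{equation}
Hence $b,\nabla b,\dots,\nabla^{r-1}b$ is a basis of $T$. Let $P$ be the operator of order $r$
with $P(\nabla)b=0$ and $p_r=1/w$. The matrices $U,V$ of $x,y$ in this basis satisfy
\eqref{E:ODE}. By uniqueness for the initial value problem, they are the matrices of the pair
corresponding to $(P,U(0),V(0))$.
\end{proof}

Note that $L$ and $M$ are obtained from a Tyurin module by differentiation and rational
operations only. The next result extends to all ranks the description of the spectral sheaves
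of self--adjoint operators of order four \cite{GN,PW,BZ}.

\begin{theorem}\label{T:selfadj}
Let $T_0$ be an $A$--module of dimension $r$ and $\varepsilon=(-1)^{r-1}$. Then $\GG(T_0)$ is
the spectral sheaf of a pair with $L^*=L$ if and only if $T_0$ carries a non--degenerate
bilinear form such that
\[
(u,v)=\varepsilon(v,u),\qquad (xu,v)=(u,xv),\qquad (yu,v)=\varepsilon(u,yv).
\]
\end{theorem}

\begin{proof}
Given a Tyurin module, let $x$ and $y$ act on $T^\vee$ by $x^t$ and $\varepsilon y^t$.
Transposing \eqref{E:comm} and using \eqref{E:Hankel}, we see that
$(T^\vee,\nabla^\vee,\lambda,\varepsilon b)$ is a Tyurin module with the same $w$. We claim
that its operator of order $2r$ is $L^*$.

Put $P_i=\sum_{j>i}p_j\partial^{j-i-1}$. Formula \eqref{E:LM} reads $L=P^2-B_1-B_2$ with
\[
B_1=\sum\nolimits_jU_{0j}\partial^j,\qquad B_2=\sum\nolimits_iP_i\circ wU_{i,r-1}.
\]
Here $B_1$ is the operator of order $<r$ with $B_1(\nabla)b=xb$. Let $(b^i)$ be the basis dual
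to $(\nabla^ib)$, and $b^{-1}=0$. We have $b^{r-1}=p_r\lambda$ and
$b^{i-1}=-\nabla^\vee b^i+p_i\lambda$. Hence $b^i=P_i^*(\nabla^\vee)\lambda$ and
$P^*(\nabla^\vee)\lambda=0$. Also
$x^t\lambda=\sum_iwU_{i,r-1}b^i=B_2^*(\nabla^\vee)\lambda$. Thus duality replaces $P$ by
$(-1)^rP^*$ and $B_1$ by $B_2^*$. Being an involution on isomorphism classes, it replaces $B_2$
by $B_1^*$. This proves the claim.

A pair is determined by $L$ and $w$. So if $L=L^*$, there is an isomorphism of Tyurin modules
$\sigma\colon T\to T^\vee$. Both $\sigma$ and $\varepsilon\sigma^t$ are horizontal and send $b$
to $\lambda$, so they coincide. Setting $z=0$ gives the required form.

Conversely, given the form, choose a basis of $T_0$ with $(e_i,e_j)=(-1)^i\delta_{i+j,r-1}$.
Take the pair given by the matrices of $x,y$ in this basis and by $P=\partial^r$. At $z=0$ we
have $(\nabla^\vee)^i\lambda=(e_i,\,\cdot\,)$. So the dual module has the same $P$, $U(0)$ and
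$V(0)$, and $L^*=L$.
\end{proof}

\section{Closed formulae for the operators}\label{S:closed}

In this section $r\ge2$. Let $\kQ^\circ\subset\kQ$ be the open set where the joint eigenvalues
are $r$ distinct smooth points. It is irreducible, being the image of an open subset of
$\mathrm{GL}_r\times X^r$. We say that a statement holds for the \emph{general pair} if it
holds whenever $(U_0,V_0)$ and a finite jet of $P$ lie in a suitable non--empty Zariski open
subset of $\kQ^\circ\times\{\text{jets}\}$.

\subsection{Moving divisors}
Let $\kL$ be a line bundle of degree $r$ on $X$. A \emph{moving divisor} is an element
$\theta\in\Gamma(X,\kL)\otimes R$ such that $\theta(p)$ is a non--zero constant, and $\theta$,
$\theta'$ have no common zero at $z=0$. It depends on $r-1$ arbitrary functions. Its zeros may
be multiple and may include the singular point.

Let $T$ be the algebra of functions on the zero scheme of $\theta$. It is a quotient of
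$A\otimes R$, free of rank $r$ over $R$, and there is an exact sequence
\[
0\longrightarrow A\otimes R\longrightarrow\theta^{-1}\bigl(\Gamma(X_0,\kL)\otimes R\bigr)
\xrightarrow{\ \eta/\theta\,\mapsto\,\eta/\theta'\ }T\longrightarrow0 .
\]
Each $v\in T$ has a unique preimage of the form $\varphi_v=\lambda(v)k+O(k^{-1})$. This defines
$\lambda\in T^\vee$. By the residue theorem, $\lambda(v)$ is the sum of the residues of
$v\,\frac{\theta'}{\theta}\frac{dx}{2y}$ at the zeros of $\theta$. We put
\[
\nabla_0v=(\theta\varphi_v)'/\theta',\qquad t_j=\theta^{(j+1)}/\theta'\in T .
\]

\begin{lemma}\label{L:moving}
The following statements hold.
\begin{enumerate}
\item The connections satisfying \eqref{E:comm} with $b=1$ are $\nabla=\nabla_0+\pi$, where
$\pi\in T$.
\item We have $\lambda(1)=0$, $\nabla_0^j1=t_j$ and $\lambda(\nabla_0v)=\lambda(v)'$.
\item The form $\lambda(uv)$ identifies $T$ with $T^\vee$, and then
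$\nabla^\vee=\nabla_0-t_1-\pi$.
\item The Tyurin module of the general pair is $(T,\nabla_0+\pi,1,\lambda)$ for some $\kL$,
$\theta$ and $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The differences $\varphi_{xv}-x\varphi_v$ and $\varphi_{yv}-y\varphi_v$ lie in
$A\otimes R$. Comparing expansions at $p$, we find that the coefficients of $k^{-1}$, $k^{-2}$,
$k^{-3}$ in $\varphi_v$ are $\lambda(xv)$, $\lambda(yv)$, $\lambda(x^2v+\frac\alpha2v)$, and
that
\begin{align*}
\varphi_{xv}&=x\varphi_v-\lambda(v)y-\lambda(yv),\\
\varphi_{yv}&=y\varphi_v-\lambda(v)x^2-\lambda(xv)x-\lambda(x^2v+\alpha v).
\end{align*}
For $a\in A\otimes R$ we have $(\theta a)'/\theta'=a$ in $T$. Hence $\nabla_0$ satisfies
\eqref{E:comm}. Any other solution differs from it by an $A\otimes R$--linear endomorphism of
$T$, that is, by an element of $T$.

(2) Since $\theta^{(j+1)}$ vanishes at $p$, we have $\varphi_{t_j}=\theta^{(j+1)}/\theta$. This
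gives the first two claims. The third follows from
$(\theta\varphi_v)'/\theta=\varphi_v'+\varphi_1\varphi_v=\lambda(v)'k+O(1)$.

(3) Suppose that $\lambda(uv)=0$ at $z=0$ for all $u$. Then, at $z=0$, we have
$x^n\varphi_v=\varphi_{x^nv}=O(k^{-1})$ for all $n$, so $v=0$ there. Thus the form is perfect.
Next,
\[
\gamma(u,v)=\lambda(uv)'-\lambda(u\nabla_0v+v\nabla_0u)
\]
is $R$--bilinear. By \eqref{E:comm}, $\lambda(u[\nabla_0,a]v)$ is symmetric in $u,v$ for
$a=x,y$. This means that $\gamma(au,v)=\gamma(u,av)$. Hence
$\gamma(u,v)=\gamma(1,uv)=-\lambda(t_1uv)$ by (2), which is the formula for $\nabla^\vee$.

(4) For $(U_0,V_0)\in\kQ^\circ$, Hensel's lemma splits the Tyurin module as $R^r$, with $A$
acting through points $q_i=(x_i,y_i)\in X(R)$. For the general pair, all coordinates of $b$ and
$\lambda$ are units, so we may assume $b=(1,\dots,1)$. The diagonal entries of \eqref{E:comm}
are
\[
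x_i'=-2y_i\lambda_i,\qquad y_i'=-(3x_i^2+\alpha)\lambda_i .
\]
So $q_i$ has velocity $-\lambda_i$ with respect to the invariant form $dx/2y$. Since
$\sum\lambda_i=\lambda(b)=0$, the sum of the $q_i$ in the group law is constant. Therefore
$\sum[q_i]$ is the divisor of a section $\theta$ of a constant bundle $\kL$, which we normalize
at $p$. Differentiating $\theta(q_i)=0$, we see that $\frac{\theta'}{\theta}\frac{dx}{2y}$ has
residue $\lambda_i$ at $q_i$. Hence $\theta$ is a moving divisor with functional $\lambda$, and
(1) applies.
\end{proof}

It remains to solve \eqref{E:oper} for $\pi$. Put $b_j=\nabla^j1$, $a_j=(\nabla^\vee)^j1$ and
$m_j=\lambda(b_j)$. The equations are
\begin{equation}\label{E:m}
m_1=\dots=m_{r-2}=0,
\end{equation}
and $w=m_{r-1}$ must be a unit. These conditions are not affected by adding an element of $R$
to $\pi$. By Lemma \ref{L:moving}, we have $m_{j+1}=m_j'+\lambda(\pi b_j)$ and
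$2\lambda(\pi\nabla_0\pi)=\lambda(\pi^2)'+\lambda(t_1\pi^2)$. Therefore
\begin{equation}\label{E:m123}
\begin{gathered}
m_1=\lambda(\pi),\qquad m_2=m_1'+\lambda(\pi^2+t_1\pi),\\
m_3=m_2'+\tfrac12\lambda(\pi^2)'+\lambda\bigl(\pi^3+\tfrac32t_1\pi^2+t_2\pi\bigr).
\end{gathered}
\end{equation}
The form $\lambda(uv)$ is perfect on $\overline T=\ker(\lambda)/R\cdot1$, which has rank $r-2$.

To see that certain open conditions are non--empty, we use a \emph{test pair}. Take the algebra
of functions on $r$ distinct smooth points of $X_0$, and a functional $\lambda$ with non--zero
coordinates adding up to zero. Choose a basis such that $b_0=1$, the vectors
$b_1,\dots,b_{r-2}\in\ker\lambda$ are orthonormal, and $\lambda(b_{r-1})=1$. Let $U_0,V_0$ be
the matrices of $x,y$ in this basis, and $P=\partial^r$. The proof of Lemma \ref{L:moving}(4)
applies to this pair. At $z=0$ we have $\lambda(a_ib_j)=(-1)^i\delta_{i+j,r-1}$ for $i,j<r$, so
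\begin{equation}\label{E:test}
a_i=(-1)^ib_{r-1-i}\quad\text{in }\overline T/z\overline T,\qquad1\le i\le r-2 .
\end{equation}

\subsection{Ranks four and five}

\begin{theorem}\label{T:fourfive}
Let $X$ be any Weierstrass cubic and $r\in\{4,5\}$. Let $\theta$ be a moving divisor and
$c,f\in R$. Let $\pi\in T$ solve the algebraic equations
\begin{equation}\label{E:four}
\tr\pi=c,\qquad\lambda(\pi)=0,\qquad\lambda(t_1\pi)=-f,\qquad\lambda(\pi^2)=f,
\end{equation}
and, if $r=5$, also
\begin{equation}\label{E:five}
\lambda\bigl(\pi^3+\tfrac32t_1\pi^2+t_2\pi\bigr)=-\tfrac12f' .
\end{equation}
If $m_{r-1}$ is a unit, then $(T,\nabla_0+\pi,1,\lambda)$ is a Tyurin module. The corresponding
pair has spectral sheaf $\GG(T/zT)$, a vector bundle with determinant $\kL$. The general pair
of rank $r$ arises in this way, with $\pi$ a simple solution of the equations.
\end{theorem}

Thus one solves a quadratic equation for $r=4$, and intersects a plane conic with a plane cubic
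for $r=5$. No integration is needed.

\begin{proof}
By \eqref{E:m123}, the equations hold for some $c$ and $f$ if and only if \eqref{E:m} holds.
The module $T/zT$ is the structure sheaf of a Cartier divisor in $|\kL|$. It has projective
dimension one, so $\GG(T/zT)$ is locally free \cite[Theorem 2.3]{BZ}, and its determinant is
$\kL$ by Corollary \ref{C:dictionary}(3). In view of Lemmas \ref{L:Tyurin} and \ref{L:moving},
it remains to find one pair at which the Jacobian with respect to $\pi$ is invertible.

The gradients of the equations other than the first are $1$, $t_1=a_1+b_1$, $2\pi=-2a_1$ and,
for $r=5$,
\[
3\pi^2+3t_1\pi+t_2=a_2+b_2-a_1b_1 .
\]
They are orthogonal to $1$, whereas $\tr1\ne0$. So it suffices to show that they are
independent. At the test pair, $t_1$ and $\pi$ span the plane $\langle b_1,b_{r-2}\rangle$
modulo $1$, by \eqref{E:test}. For $r=5$, the vector $b_2$ is orthogonal to $1$, $b_1$ and
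$b_3$, and its product with the last gradient is $2+\lambda(b_1b_2b_3)$. This is non--zero
after changing the sign of $b_2$ in the test pair, if necessary.
\end{proof}

\subsection{Rank six and higher}

\begin{definition}
A \emph{formula with free divisor} expresses $\pi$ as an analytic function, on a connected
domain, of $z$, of $\kL$ and finitely many other constants, and of finitely many derivatives of
$\theta$ and of further arbitrary functions $f_1,\dots,f_s$. We require that \eqref{E:m} hold
identically. The formula is \emph{general} if, for every $n$, the pairs which it produces fill
a set with non--empty interior in $\kQ^\circ\times\{n\text{--jets of }P\}$.
\end{definition}

A change of the variable $z$, or a conjugation by a function, can be built into such a formula
as one more arbitrary function. So the definition also covers formulae for normalized
operators, such as that of \cite{KN}.

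\begin{theorem}\label{T:six}
On any Weierstrass cubic, a general formula with free divisor exists if and only if $r\le5$.
\end{theorem}

\begin{proof}
For $r=2$ the system \eqref{E:m} is empty, and for $r=3$ it is the linear equation
$\lambda(\pi)=0$. For $r=4,5$, apply the implicit function theorem to Theorem \ref{T:fourfive}.

Let $r\ge6$ and suppose that a general formula exists. We differentiate with respect to a
highest derivative, following Hilbert's method \cite{Hi}. Consider the elements
\begin{equation}\label{E:list}
a_i,\ b_i\quad\bigl(1\le i\le\tfrac{r-3}{2}\bigr),\qquad
\text{and also }a_l-b_l\text{ if }r=2l+2 .
\end{equation}
For either parity these are $r-3$ elements of $\overline T$. Let $\Delta$ be their Gram
determinant. It does not change if a scalar function is added to $\pi$, since this changes
\eqref{E:list} by a unipotent substitution. By \eqref{E:test}, $\Delta\ne0$ at the test pair,
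hence at the general pair. So $\Delta$ does not vanish identically on our formula.

Replace $\pi$ by its traceless part. Suppose that this depends on one of the further functions
$f$. Let $f^{(d)}$ be the highest derivative which occurs, and
$\xi=\partial\pi/\partial f^{(d)}\not\equiv0$. The algebra $T$, the functional $\lambda$ and the
connection $\nabla_0$ do not depend on $f$. Hence, for $j\ge1$, the highest derivative of $f$ in
$b_j$ and $a_j$ is $f^{(d+j-1)}$, and
\[
\partial b_j/\partial f^{(d+j-1)}=\xi=-\partial a_j/\partial f^{(d+j-1)} .
\]
By \eqref{E:Hankel}, $\lambda(a_ib_j)=0$ for $i+j\le r-2$. We use this three times.
\begin{itemize}
\item For $0\le2i\le r-3$, differentiate $\lambda(a_ib_{i+1})=\lambda(a_{i+1}b_i)=0$ with
respect to $f^{(d+i)}$. We see that $\xi$ is orthogonal to $a_i$ and $b_i$. In particular,
$\lambda(\xi)=0$.
\item If $r=2l+2$, differentiate $\lambda(a_lb_l)=0$ with respect to $f^{(d+l-1)}$. We see that
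$\xi$ is orthogonal to $a_l-b_l$.
\item Since $r\ge6$, we have $\lambda(a_2b_2)=0$. Differentiating twice with respect to
$f^{(d+1)}$, we get $\lambda(\xi^2)=0$.
\end{itemize}
At a point where $\Delta\ne0$, the orthogonal complement of \eqref{E:list} in $\overline T$ is a
non--isotropic line. So $\xi$ is a scalar there, and being traceless, it vanishes. Thus
$\xi\equiv0$, a contradiction.

Therefore the traceless part of $\pi$ does not depend on $f_1,\dots,f_s$. The operator $P$ is
then locally an analytic function of $z$, of the constants, and of finitely many derivatives of
$r$ functions: the $r-1$ coordinates of $\theta$ and the original $\tr\pi$. Its $n$--jet
depends on at most $rn+O(1)$ parameters. But the space of all $n$--jets of $P$ has dimension
$(r+1)(n+1)$. So the formula is not general.
\end{proof}

\subsection{The cuspidal cubic in arbitrary rank}
Let $X$ be the curve $y^2=x^3$. It is known that Darboux transformations relate commuting
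operators with rational spectral curve to linear differential equations, see \cite{LP,BHY}. We
avoid solving the linear equation by treating the leading coefficient as an unknown. For $r=2$,
this is the device behind the integral--free Weierstrass formula for null curves in $\CC^3$.

Let $\widetilde C$ be the companion matrix, shaped as in \eqref{E:CE}, with arbitrary last row
$(c_0,\dots,c_{r-1})\in R^r$. Let $E_0$ be the matrix unit in position $(r-1,0)$, and put
\[
E_{l+1}=E_l'-[\widetilde C,E_l],\qquad n=r^2-1 .
\]

\begin{lemma}\label{L:cyclic}
For a general finite jet of $(c_0,\dots,c_{r-1})$, the matrices $E_0,\dots,E_{n-1}$ form a basis
of $\mathfrak{sl}_r(R)$.
\end{lemma}

\begin{proof}
Treat the $c_j$ as differential indeterminates. Over the differential field which they
generate, let $Y_1,\dots,Y_m$ be the reduced echelon basis of the span of all $E_l$. This span
is stable under $Y\mapsto Y'-[\widetilde C,Y]$. As the pivot coordinates are constant, the
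derivative of each entry of each $Y_i$ is a polynomial in these entries and the $c_j$. Suppose
that some entry involves a derivative $c_j^{(d)}$, with $d\ge0$ maximal among all entries and
all $j$. Then the derivative of that entry involves $c_j^{(d+1)}$, which is impossible.

So the $Y_i$ are constant. Their $\CC$--span is stable under commutators with all constant
companion matrices, hence with the Jordan block $J$ and the matrix units $e_{r-1,j}$. These
generate $\mathfrak{gl}_r$, because $[J,e_{ij}]=e_{i-1,j}-e_{i,j+1}$. Therefore the span is
$\mathfrak{sl}_r$. The span of $E_0,\dots,E_l$ grows strictly until it stabilizes, so
$\det(E_0,\dots,E_{n-1})$ is a non--zero differential polynomial.
\end{proof}

For such $c_j$, write $E_n=\sum_{l<n}\rho_lE_l$. Given $f\in R$ and $\kappa\in\CC$, put
\begin{equation}\label{E:S}
\begin{gathered}
s_{n-1}=f,\qquad s_{l-1}=-s_l'-\rho_lf\quad(1\le l<n),\qquad w=s_0'+\rho_0f,\\
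S=\kappa I+\sum_{l<n}s_lE_l .
\end{gathered}
\end{equation}

\begin{theorem}\label{T:cusp}
Let $r\ge2$ and suppose that $w$ and $\det S$ are units. Let $x,y$ act on $T=R^r$ by $S^{-2}$,
$S^{-3}$, and put
\[
\nabla v=v'+v\bigl(\widetilde C-w[S^{-1},E_0]\bigr),\qquad b=e_0,\qquad\lambda(v)=wv_{r-1}.
\]
This is a Tyurin module. The coefficients of the corresponding solution of $M^2=L^3$ are
rational functions of $\kappa$ and of finitely many derivatives of $c_0,\dots,c_{r-1},f$. Its
spectral sheaf has one summand $\kO\bigl([(\sigma^{-2},\sigma^{-3})]\bigr)\otimes\kA_m$ for
each Jordan block of $S(0)$ of size $m$ and eigenvalue $\sigma$. The general pair of rank $r$
on the cuspidal cubic arises in this way.
\end{theorem}

\begin{proof}
Comparing traces and the coefficients of the $E_l$, we see that \eqref{E:S} describes exactly
the solutions $(S,w)$ of
\begin{equation}\label{E:linear}
S'=[\widetilde C,S]+E,\qquad E=wE_0 .
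\end{equation}
Put $K=S^{-1}$ and $C=\widetilde C-[K,E]$, and let $\delta$ be the derivation
$Y\mapsto Y'-[C,Y]$. Then \eqref{E:linear} is equivalent to
\begin{equation}\label{E:K}
\delta K=-(K^2E-KEK+EK^2).
\end{equation}
This implies
\[
\delta(K^2)=-(K^3E+EK^3),\qquad\delta(K^3)=-(K^4E+K^2EK^2+EK^4),
\]
which is \eqref{E:comm}. The matrix $[K,E]$ is lower triangular. Hence
$\nabla^je_0\in e_j+\langle e_0,\dots,e_{j-1}\rangle$ for $j<r$, and \eqref{E:oper} holds. The
statements about the coefficients and the sheaf follow from Lemma \ref{L:Tyurin}.

Conversely, take a pair with $\det U(0)\ne0$ and put $K=VU^{-1}$, so that $U=K^2$ and $V=K^3$.
Since $\delta K=(\delta V-K\delta U)U^{-1}$, the system \eqref{E:ODE} implies \eqref{E:K}.
Consider the connection $\widetilde\nabla$ with matrix $C+[K,E]$, and pass to the basis
$\widetilde\nabla^je_0$, $0\le j<r$. This change of basis is lower unitriangular, so it
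preserves $b$ and $\lambda$. It turns the matrix of $\widetilde\nabla$ into a companion matrix
$\widetilde C$, and $K^{-1}$ into a solution of \eqref{E:linear}.

Finally, the condition of Lemma \ref{L:cyclic} on this $\widetilde C$ is an open condition on
the pair. It is non--empty: for any $\widetilde C$ we can solve \eqref{E:linear} with $w=1$ and
with $S(0)$ invertible and having distinct eigenvalues.
\end{proof}

\subsection{Summary}
Let $X$ be a Weierstrass cubic.

\smallskip\noindent
1.~In every rank, the spectral sheaf of a pair $(L,M)$ is $\GG(\CC^r,U(0),V(0))$, with $U,V$
given by \eqref{E:UV}. To obtain all pairs with spectral sheaf $\GG(T_0)$, choose a basis of
$T_0$ and an operator $P$, and apply \eqref{E:ODE} and \eqref{E:LM}.

\smallskip\noindent
2.~The general pair is given by a closed formula if $2\le r\le5$, and for all $r\ge2$ if $X$ is
cuspidal. The operator $L$ produced by these formulae has leading coefficient $w^{-2}$. Making
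it monic requires the change of variable $z\mapsto\int_0^z w^{1/r}dz$, which does not affect
the spectral sheaf.

\smallskip\noindent
3.~For $r\ge6$ there is no general formula with free divisor. We have not decided whether, on a
smooth or nodal cubic, these ranks admit a closed formula in other parameters.

\begin{thebibliography}{99}

\bibitem{BHY} B.~Bakalov, E.~Horozov, M.~Yakimov, \emph{Bispectral algebras of commuting
ordinary differential operators}, arXiv:q-alg/9602011.

\bibitem{Ba} H.~Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963),
8--28.

\bibitem{BK} I.~Burban, B.~Kreu\ss ler, \emph{Fourier--Mukai transforms and semi--stable sheaves
on nodal Weierstra\ss{} cubics}, J. Reine Angew. Math. \textbf{584} (2005), 45--82.

\bibitem{BZ} I.~Burban, A.~Zheglov, \emph{Fourier--Mukai transform on Weierstrass cubics and
commuting differential operators}, arXiv:1602.08694.

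\bibitem{FMP} G.~Falqui, F.~Magri, M.~Pedroni, \emph{Bihamiltonian geometry, Darboux coverings,
and linearization of the KP hierarchy}, Comm. Math. Phys. \textbf{197} (1998), 303--324.

\bibitem{FMW} R.~Friedman, J.~Morgan, E.~Witten, \emph{Vector bundles over elliptic fibrations},
J. Algebraic Geom. \textbf{8} (1999), 279--401.

\bibitem{GN} P.~Grinevich, S.~Novikov, \emph{Spectral theory of commuting operators of rank two
with periodic coefficients}, Funct. Anal. Appl. \textbf{16} (1982), 19--20.

\bibitem{Gr} F.~A.~Gr\"unbaum, \emph{Commuting pairs of linear ordinary differential operators
of orders four and six}, Phys. D \textbf{31} (1988), 424--433.

\bibitem{GZ} J.~Guo, A.~Zheglov, \emph{Normal forms for ordinary differential operators, III},
arXiv:2506.19799.

\bibitem{Hi} D.~Hilbert, \emph{\"Uber den Begriff der Klasse von Differentialgleichungen},
Math. Ann. \textbf{73} (1912), 95--108.

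\bibitem{Kr} I.~Krichever, \emph{Commutative rings of ordinary linear differential operators},
Funct. Anal. Appl. \textbf{12} (1978), 175--185.

\bibitem{KN} I.~Krichever, S.~Novikov, \emph{Holomorphic bundles over algebraic curves and
non--linear equations}, Russian Math. Surveys \textbf{35}:6 (1980), 53--79.

\bibitem{LP} G.~Latham, E.~Previato, \emph{Darboux transformations for higher--rank
Kadomtsev--Petviashvili and Krichever--Novikov equations}, Acta Appl. Math. \textbf{39} (1995),
405--433.

\bibitem{Mi} A.~Mironov, \emph{Commuting higher rank ordinary differential operators},
arXiv:1204.2092.

\bibitem{Mo} O.~Mokhov, \emph{Commuting differential operators of rank 3, and nonlinear
differential equations}, Math. USSR-Izv. \textbf{35} (1990), 629--655.

\bibitem{Mu} M.~Mulase, \emph{Category of vector bundles on algebraic curves and infinite
dimensional Grassmannians}, Internat. J. Math. \textbf{1} (1990), 293--342.

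\bibitem{PW} E.~Previato, G.~Wilson, \emph{Differential operators and rank 2 bundles over
elliptic curves}, Compositio Math. \textbf{81} (1992), 107--119.

\end{thebibliography}

\end{document}
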